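# Vertex operator algebras generated in non-integer weights: classification, and a converse to conformal flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barron, Batistelli, Orosz Hunziker, Pedić Tomić and Yamskulna proved that, under several further hypotheses, a ℂ-graded vertex operator algebra with strong generators of non-integer weight is rational. We remove those hypotheses, assume only that no generator has weight 0, 1 or 2, and prove that the algebra is a tensor product of Weyl vertex algebras. Their assumption makes a certain quotient $V/C(V)$ one-dimensional. We also treat all simple $V$ for which this quotient is finite-dimensional, including all simple $C_2$-cofinite $V$. The grading of such an algebra always arises by conformal flow from a $\frac12\mathbb N$-graded structure of strong CFT type.

## 1. Introduction

### Conventions

Vertex algebras are nonzero, purely even and over ℂ. We write $Y(a,z)=\sum a_{(n)}z^{-n-1}$, $\partial a=a_{(-2)}\mathbf 1$ and $[a_\xi b]=\sum_{n\ge0}\xi^na_{(n)}b/n!$. The weight of a homogeneous vector $a$ is $\Delta_a$. We write $V_{\le N}$ and $V_{>N}$ for the sums of the weight spaces $V_\lambda$ with $\operatorname{Re}\lambda\le N$ and $\operatorname{Re}\lambda>N$.

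A *VOA* is a conformal vertex algebra $(V,\omega)$ on which $L_0$ is diagonalizable, with arbitrary complex eigenvalues, such that
$$\dim V_{\le N}<\infty\quad\text{for all }N.\tag{1}$$
Negative weights and $\dim V_0>1$ are allowed. A VOA is of *strong CFT type* if its weights lie in $\frac12\mathbb N$, $V_0=\mathbb C\mathbf 1$ and $L_1V_1=0$.

An *admissible* module is a weak module $W=W(0)\oplus\bigoplus_{\operatorname{Re}\tau>0}W(\tau)$ with $W(0)\neq0$, on which $a_{(n)}$ has degree $\Delta_a-n-1$. An algebra is *rational* if all its admissible modules are completely reducible.

The Weyl vertex algebra $M_\mu$ has generators $\beta,\gamma$ of weights $1-\mu,\mu$, with
$$[\beta_\xi\gamma]=\mathbf 1,\qquad[\beta_\xi\beta]=[\gamma_\xi\gamma]=0,\qquad\omega_\mu=(1-\mu)\beta_{(-1)}\partial\gamma-\mu\,\beta_{(-2)}\gamma .$$
A *Weyl VOA* is a product $M_{\mu_1}\otimes\dots\otimes M_{\mu_n}$ with $n\ge0$ and $0<\operatorname{Re}\mu_i<1$. Following [1], put
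$$C(V)=C_2(V)+\operatorname{span}\{a_{(-1)}b:\Delta_a\notin\mathbb Z\},\qquad C_2(V)=\operatorname{span}\{a_{(-2)}b\}.$$

### Previous results

The main theorem of [1, §5.2] concerns a ℂ-graded conformal vertex algebra with finite-dimensional weight spaces, strongly generated by finitely many vectors of non-integer weight. It assumes in addition that:

- $V$ is "Ω-generated and $\mathbb C_{Re>0}$-graded";
- $\operatorname{Re}\lambda\ge|\operatorname{Im}\lambda|$ for all but finitely many weights;
- no weight is a negative integer;
- every simple admissible module is ordinary.

The conclusion is that $V$ is rational with one simple admissible module. The proof starts from $\dim V/C(V)=1$. The application is to products of the $M_\mu$ with $\mu\ne0,1$ and $|\operatorname{Im}\mu|\le\min(\operatorname{Re}\mu,1-\operatorname{Re}\mu)$. The later paper [2] treats the integer-graded algebra $M_0$. I know of no strengthening of the main theorem of [1].

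Goddard–Schwimmer [6] and Deckmyn–Thielemans [3] showed that free fields of weight $\frac12$ split off from theories of CFT type.

Dong–Mason [5] and Laber–Mason [7] studied conformal flow $\omega\mapsto\omega+\partial h$. It turns VOAs of strong CFT type into VOAs with negative or complex weights; see also [10]. Moriwaki [11] proved that an ℕ-graded structure of strong CFT type on a simple vertex algebra is unique up to automorphism.

In the converse direction, the recent preprint [12] studies regular ℕ-graded VOAs with $V_0=\mathbb C\mathbf 1$. Its Theorem 3.9 uses a solution $h$ of a weight-one equation to shift a fixed-point subalgebra to a self-dual VOA of CFT type. Proposition 5.2 below is of the same kind, and I claim no novelty for Theorem B in that case.

### New results

**Theorem A.** *For a VOA $V$ the following are equivalent.*

*(a) $V$ is strongly generated by homogeneous vectors of non-integer weight.*

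*(b) $V$ is strongly generated by homogeneous vectors with weights outside $\{0,1,2\}$.*

*(c) $V$ is isomorphic, as a conformal vertex algebra, to a Weyl VOA.*

*In this case $V$ is rational, and $V$ is its only simple admissible module.*

The algebras in the main theorem of [1] satisfy (1), by Lemma 2.1. So Theorem A contains that theorem, removes the four listed hypotheses, and replaces rationality by a classification. None of the weights $0,1,2$ can be allowed in (b), as $\mathbb C[t]/(t^2)$ and the Heisenberg and Virasoro VOAs show.

**Theorem B.** *Let $V$ be a simple VOA with $\dim V/C(V)<\infty$. Then $V$ has a conformal vector $\omega^\circ$ making it a VOA of strong CFT type, such that*
$$\omega=\omega^\circ+\partial h+\partial^2u,\qquad L_0=L_0^\circ-h_{(0)} .$$
*Here $u\in V_0$, the vector $h$ has weight 1 for both gradings, and $h_{(0)}$ is diagonalizable.*

No rationality, self-duality or positivity is assumed. In particular, every simple $C_2$-cofinite VOA is, as a graded vertex algebra, a shift of one of strong CFT type. The term $\partial^2u$ does not affect the grading.

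The finiteness hypothesis cannot be dropped. Take the simple VOA generated by $\omega$ and $I$, with $[I_\xi I]=0$ and $[\omega_\xi I]=(\partial+\xi)I+\xi^2\mathbf 1$. It has $V_0=\mathbb C\mathbf 1$, $V_1=\mathbb CI$ and $I_{(0)}=0$, and no shift changes $L_1I\neq0$.

**Theorem C.** *Let $V$ be a VOA that is simple, or is strongly generated by homogeneous vectors of nonzero weight.*

*(i) As a graded vertex algebra, $V\cong M\otimes U$, where $M$ is a Weyl VOA and the Poisson bracket of $U/C_2(U)$ vanishes at the origin (see §2).*

*(ii) The functor $W\mapsto M\otimes W$ is an equivalence from admissible $U$-modules to admissible $V$-modules. Thus $V$ is rational if and only if $U$ is.*

*(iii) If $V$ is simple and strongly generated in weights different from 1, then $U$ is a VOA of strong CFT type and $V\cong M\otimes U$ as VOAs.*

Part (i) is a vertex-algebraic analogue of Weinstein's splitting theorem [13].

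## 2. A filtration

In §§2–5, *graded* means ℂ-graded and satisfying (1). A *stress vector* is a vector $\omega\in V_2$ such that, with $L_n=\omega_{(n+1)}$, we have $L_{-1}=\partial$ and $L_0$ is the grading operator. The Virasoro relations are not required. Let $B\ge0$ be such that all weights have real part at least $-B$.

Let $E^j$ be the span of the vectors $a^1_{(-1-n_1)}\cdots a^r_{(-1-n_r)}b$ with $n_i\ge0$ and $\sum n_i\ge j$. Li [9] proved the following for every vertex algebra:

- $E^1=C_2(V)$.
- $\bigoplus_j E^j/E^{j+1}$ is a commutative differential algebra, generated by Zhu's Poisson algebra $R=V/C_2(V)$.
- For each $n$, $E^j\subset\operatorname{span}\{a_{(-n)}b\}$ for large $j$ ([9, Theorem 3.5]).

So whenever the real parts of the weights are bounded below,
$$E^j\subset V_{>N}\quad\text{for $j$ large, depending on }N.\tag{2}$$
In particular $R\ne0$.

If only finitely many weights have real part $\le0$, then every homogeneous element of $R$ of weight $\lambda\neq0$ with $\operatorname{Re}\lambda\le0$ is nilpotent. We use this repeatedly.

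**Lemma 2.1.** *Suppose a ℂ-graded vertex algebra has only finitely many weights of real part $\le 0$, and is strongly generated by finitely many homogeneous vectors of nonzero weight. Then it satisfies (1).*

*Proof.* Each generator is nilpotent in $R$ or has weight of positive real part. So $R$ satisfies (1). So does each $E^j/E^{j+1}$, being a finitely generated $R$-module. Now use (2). ∎

Let $V$ be graded. For $\lambda\ne0$ the space $R_\lambda R_{-\lambda}$ consists of nilpotent elements. Hence any character of the nonzero finite-dimensional algebra $R_0$ extends by zero to a character $\epsilon$ of $R$. Fix one and call it the *origin*. As a functional on $V$, it vanishes on $V_\lambda$ for $\lambda\ne0$, and
$$\epsilon(\mathbf 1)=1,\qquad\epsilon(a_{(-1)}b)=\epsilon(a)\epsilon(b),\qquad\epsilon(a_{(n)}b)=0\quad(n\le-2).\tag{3}$$
A derivation of $R_0$ has image in the nilradical. Therefore
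$$\epsilon\circ h_{(0)}=0\qquad(h\in V_1).\tag{4}$$

Let $\mathfrak m=\ker\epsilon\subset V$, and let $\bar{\mathfrak m}$ be its image in $R$. For $p\in\frac12\mathbb Z$, let $G^p$ be the span of the monomials
$$a^1_{(-1-n_1)}\cdots a^r_{(-1-n_r)}\mathbf 1\qquad(r\ge0,\ a^i\in\mathfrak m,\ n_i\ge0)$$
whose *order* $\sum(n_i+\frac12)$ is at least $p$. Then $G^p=V$ for $p\le0$, $G^{1/2}=\mathfrak m$, and $G^1=\mathfrak m_{(-1)}\mathfrak m+\partial V$. Put
$$Q=G^{1/2}/G^1=\bar{\mathfrak m}/\bar{\mathfrak m}^2.$$
Every weight of $Q$ occurs in every homogeneous strong generating set.

**Lemma 2.2.**

*(a) $G^p{}_{(k)}G^q\subset G^{p+q-k-1}$ for all $k\in\mathbb Z$.*

*(b) If $V$ is simple, or is strongly generated by homogeneous vectors of nonzero weight, then for each $N$ we have $G^p\subset V_{>N}$ for large $p$.*

*Proof.* (a) We first show that $a_{(k)}G^q\subset G^{q-k-1/2}$ for $a\in\mathfrak m$. For $k<0$ this is the definition. For $k\ge0$, induct on the length of a monomial. Let $w$ be a monomial of order $d$, and let $b\in\mathfrak m$. Then
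$$a_{(k)}b_{(-1-n)}w=b_{(-1-n)}a_{(k)}w+\sum_{j\ge0}\binom kj(a_{(j)}b)_{(k-1-n-j)}w .$$
We need this to lie in $G^{d+n-k}$. Induction handles the first term and the $\mathfrak m$-components of the $a_{(j)}b$. The vacuum component contributes a multiple of $w$, and only when $k=n+j$. In that case $w\in G^d\subset G^{d+n-k}$.

The $k$-th mode of a monomial of order $p$ is a combination of products of modes $a^i_{(k_i)}$ with $\sum(-k_i-\frac12)=p-k-1$. This gives (a).

(b) By (a), $\bigcap G^p$ is a proper ideal. If $V$ is simple it is zero, and (1) gives the claim.

In the other case, the strong generators generate $\bar{\mathfrak m}$. Those whose weights have real part $\le0$ generate a nilpotent ideal of $R$. The weights of the others have real parts bounded away from zero. Hence $\bar{\mathfrak m}^r\subset R_{>N}$ for large $r$.

Let $X_r$ be the span of products of $r$ operators $a_{(-1-n)}$ with $a\in\mathfrak m$ and $n\ge0$. On $E^j/E^{j+1}$ such an operator is multiplication by the class of $a$ if $n=0$, and is zero otherwise. So $X_rE^j\subset E^{j+1}+V_{>N}$ for large $r$. Also $X_rV_{>N+rB}\subset V_{>N}$.

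Induction on $j$, for all $N$ at once, now gives $X_rV\subset E^j+V_{>N}$ for large $r$. By (2), a monomial lies in $V_{>N}$ as soon as $r$ or $\sum n_i$ is large. ∎

By (a), $P=\bigoplus_{p\ge0}G^p/G^{p+1/2}$ is a vertex algebra, strongly generated by $Q$. For $a,b\in Q$ we have $[a_\xi b]=\sigma(a,b)\mathbf 1$, where
$$\sigma(a,b)=\epsilon(a_{(0)}b).$$
This skew form is the Poisson bracket at the origin. It pairs $Q_\lambda$ with $Q_{1-\lambda}$.

## 3. Splitting off the Weyl factor

We use the standard algebraic Stone–von Neumann lemma.

**Lemma 3.1.** *Let operators $\mathsf p_i,\mathsf q_i$ on $W$ satisfy $[\mathsf p_i,\mathsf q_j]=\delta_{ij}$ and $[\mathsf p_i,\mathsf p_j]=[\mathsf q_i,\mathsf q_j]=0$. Suppose each vector is killed by all but finitely many monomials in the $\mathsf p_i$. Then $W\cong\mathbb C[\mathsf q_i]\otimes\bigcap\ker\mathsf p_i$.*

Indeed, $\pi=\sum_\alpha(-\mathsf q)^\alpha\mathsf p^\alpha/\alpha!$ projects onto the common kernel, and $w\mapsto\sum_\alpha\mathsf q^\alpha\otimes\pi\mathsf p^\alpha w/\alpha!$ inverts multiplication.

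### Proof of Theorem C(i)

Choose a graded complement $S$ to $\operatorname{rad}\sigma$ in $Q$. Its weights have real part at most $1+B$, so $S$ is finite-dimensional. Lift a homogeneous symplectic basis of $S$ to homogeneous vectors $x^i\in\mathfrak m$, and put
$$A^{ij}(\xi)=[x^i{}_\xi x^j]-\sigma(x^i,x^j)\mathbf 1 .$$
We correct the lifts until $A=0$.

Extend $G$ to $V[\xi,\eta]$ by giving $\xi$ and $\eta$ order 1. Then $[G^p{}_\xi G^q]\subset G^{p+q-1}$, and initially $A^{ij}\in G^{1/2}$. Suppose that all $A^{ij}$ lie in $G^p$, where $p\ge\frac12$. Let $e^{ij}(\xi)\in P[\xi]$ be their symbols of order $p$. Skew-symmetry and the Jacobi identity give, in $P$,
$$e^{jk}(\eta)=-e^{kj}(-\eta-\partial),\qquad[x^i{}_\xi e^{jk}(\eta)]-[x^j{}_\eta e^{ik}(\xi)]=[e^{ij}(\xi)_{\xi+\eta}x^k].\tag{5}$$

We solve this cocycle equation by the homotopy of the Poincaré lemma. Define $x_i\in S$ by $\sigma(x^j,x_i)=\delta^j_i$. For a family $f^i(\xi)=\sum_nf^i_n\xi^n$ in $P[\xi]$, set
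$$\iota(f)=\sum_{i,n}(\partial^nx_i)_{(-1)}f^i_n .$$
Then
$$\iota((\xi+\partial)f)=\partial\iota(f),\qquad\iota([x^j{}_\eta f])=[x^j{}_\eta\iota(f)]-f^j(\eta).\tag{6}$$
Define $\mathsf Nv=\iota([x^\bullet{}_\xi v])=\sum_{i,\,n\ge0}(x_i)_{(-1-n)}x^i_{(n)}v$. The modes $x^i_{(n)}$ with $n\ge 0$ lower the order by $n+\frac12$, so Lemma 3.1 applies to $P$. It identifies $\mathsf N$ with polynomial degree. Thus $\mathsf N$ is diagonalizable with eigenvalues in ℕ, and these modes lower it by one. By (6) it commutes with $\partial$.

Put $y^k=\iota(e^{\bullet k})$. Apply $\iota$, in the index $i$ and the variable $\xi$, to the second identity in (5). By (6), the left side becomes
$$\mathsf Ne^{jk}(\eta)-[x^j{}_\eta y^k]+e^{jk}(\eta).$$
The right side equals $-[x^k{}_{-\xi-\eta-\partial}\,e^{ij}(\xi)]$. By (6) it becomes
$$[y^j{}_\eta x^k]+e^{kj}(-\eta-\partial)=[y^j{}_\eta x^k]-e^{jk}(\eta).$$
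Hence $(\mathsf N+2)e^{jk}(\eta)=[x^j{}_\eta y^k]+[y^j{}_\eta x^k]$. With $z^k=(\mathsf N+1)^{-1}y^k$ we obtain
$$e^{jk}(\eta)=[x^j{}_\eta z^k]+[z^j{}_\eta x^k].$$

The vector $z^k$ has order $p+\frac12$ and the same weight as $x^k$. Lift it homogeneously to $G^{p+1/2}\subset G^1$, and replace $x^k$ by $x^k-z^k$. Since $[z^j{}_\eta z^k]\in G^{2p}\subset G^{p+1/2}$, the new $A^{jk}$ lie in $G^{p+1/2}$.

The coefficient of $\xi^n$ in $A^{ij}$ has the fixed weight $\Delta_{x^i}+\Delta_{x^j}-n-1$, so $n$ is bounded. By Lemma 2.2(b), $A=0$ after finitely many steps.

The $x^i$ now generate a copy of the simple vertex algebra $M=\bigotimes M_{\mu_i}$. Condition (1), applied to powers of the generators, forces $0<\operatorname{Re}\mu_i<1$. So the modes $x^i_{(n)}$ with $n\ge0$ lower the real part of the weight, and Lemma 3.1 applies to $V$. It gives $V=M\otimes U$, where $U$ is the commutant of $M$.

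The origin restricts to origins of $M$ and $U$, and $R=R_M\otimes R_U$. So $Q=Q_M\oplus Q_U$, and this sum is $\sigma$-orthogonal. Since $Q_M=S$, we get $Q_U=\operatorname{rad}\sigma$. ∎

### Proof of Theorem C(ii)

Lemma 3.1 applies in the same way to any admissible $V$-module $W$ and to its submodules. It gives $W=M\otimes W'$, where $W'$ is the common kernel of the $x^i_{(n)}$ with $n\ge0$. This is a graded $U$-module with $W'(0)=W(0)$. The functor $W\mapsto W'$ is the required inverse. ∎

**Remark 3.2.** The same lemma settles $M_\mu$ for every $\mu\in\mathbb C$. The conjugate modes $\beta_{(k)}$ and $\gamma_{(-1-k)}$ have degrees $\mp(\mu+k)$.

- If $\operatorname{Re}\mu\notin\mathbb Z$, take the modes of negative real degree as the $\mathsf p_i$. Then $M_\mu$ is rational with one simple admissible module.
- If $\mu\in\mathbb Z$, tensor the Fock module of the modes of nonzero degree with a non-semisimple module for the pair of degree zero. So $M_\mu$ is not rational.
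- If $\operatorname{Re}\mu\in\mathbb Z$ but $\mu\notin\mathbb Z$, one pair has nonzero imaginary degrees. Both modes kill $W(0)$ and their commutator is 1, so there is no admissible module. These boundary values should be excluded from the last theorem of [1, §5.3].

## 4. The classification

In the splitting $V=M\otimes U$, put $\omega_U=(\epsilon\otimes\mathrm{id})\omega$. For $f\in M$ we have $\epsilon(Y(f,z)\mathbf 1)=\epsilon(f)$. Hence $(\omega_U)_{(n)}v=(\epsilon\otimes\mathrm{id})(\omega_{(n)}v)$ for $v\in U$. So $\omega_U$ is a stress vector of $U$.

**Lemma 4.1.** *Let $U$ be a graded vertex algebra with a stress vector. Suppose $\sigma=0$ and $Q_1=0$. Then $\epsilon\circ L_1=0$. If also $Q_0=Q_2=0$, then $Q=0$.*

*Proof.* The commutator formula gives
$$L_1(a_{(n)}b)=a_{(n)}L_1b+(L_1a)_{(n)}b+(2\Delta_a-n-2)\,a_{(n+1)}b.\tag{7}$$
Since $Q_1=0$, the space $U_1$ is spanned by vectors $a_{(-1)}b$ and $a_{(-2)}\mathbf 1$ with $a,b\in\mathfrak m$. For these, $\epsilon$ kills the right side of (7), by (3) and $\sigma=0$. So $\epsilon L_1=0$.

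Now (7) with $n=0$ gives $(2\Delta_a-2)\epsilon(a_{(1)}x)=0$. Also $\epsilon(a_{(1)}x)=0$ unless $\Delta_a+\Delta_x=2$. Therefore
$$a_{(1)}x\in\mathfrak m\quad\text{for all }a\in U,\text{ if }\Delta_x\ne1.\tag{8}$$

Assume $Q_0=Q_2=0$ and $Q\ne0$. Since $\sigma=0$, the ideal $\bar{\mathfrak m}$ is Poisson, and $Q$ is a Lie algebra under $[a,b]=a_{(0)}b$. Order ℂ lexicographically, by real part first. By (1) we may choose a homogeneous $x\in\mathfrak m$ of least weight with nonzero class in $Q$. Then $\Delta_x\neq0,1$.

Because $Q_2=0$, the stress vector has the form $\sum_ia^i_{(-1)}b^i+\partial j$. Here $j\in U_1$, and $a^i,b^i\in\mathfrak m$ are homogeneous with weights summing to 2. Thus
$$\Delta_xx=\sum_i\sum_{k\ge0}\Big(a^i_{(-1-k)}b^i_{(1+k)}x+b^i_{(-k)}a^i_{(k)}x\Big)-j_{(0)}x .$$
Terms beginning with a mode of index $\le-2$ lie in $G^1$. So do those beginning with a mode of index $-1$, by (8). The class of $j$ is zero. Hence, in $Q$,
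$$\Delta_xx=\sum_i[b^i,[a^i,x]].$$

Now $[a^i,b^i]\in Q_1=0$, so $\operatorname{ad}a^i$ and $\operatorname{ad}b^i$ commute. If $a^i$ and $b^i$ have weight 1, their classes vanish. Otherwise one of them has weight less than 1, and it kills $x$ by minimality. So $\Delta_xx=0$, a contradiction. ∎

### Proof of Theorem A

Clearly (c) implies (a), and (a) implies (b).

Assume (b) and write $V=M\otimes U$. The space $Q_U\subset Q$ has no weights $0,1,2$, so $Q_U=0$ by Lemma 4.1. The associated graded algebra of $U$ is then ℂ. Hence $\mathfrak m\cap U\subset\bigcap G^p=0$, and $V=M$ as a graded vertex algebra.

For $n\ge1$ the weight of $L_nx^i$ has negative real part, so $L_nx^i=0$. Thus $\omega$ and $\sum\omega_{\mu_i}$ have the same brackets with the generators. Their difference lies in the commutant $U=\mathbb C\mathbf 1$ and has weight 2, so it is zero. This proves (c).

The statement about modules is Theorem C(ii) with $U=\mathbb C$. ∎

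## 5. Undoing conformal flow

In this section $V$ is a simple graded vertex algebra with a stress vector. Define
$$\langle a,b\rangle=\epsilon(Y(a,z)b)\big|_{z=1}.$$
This makes sense because $\epsilon(Y(a,z)b)$ is a Laurent polynomial. Every derivation $D$ with $\epsilon D=0$ is skew-adjoint for this form. If $k\ge0$ and $\epsilon\circ v_{(k)}=0$, the commutator formula gives the Ward identity
$$\sum_j\binom kj\langle v_{(j)}a,b\rangle+\langle a,v_{(k)}b\rangle=0.\tag{9}$$

*The form is nondegenerate on both sides.* Suppose $\langle V,b\rangle=0$. Replacing $a$ by $\partial^ka$ shows that $\epsilon(Y(a,z)b)=0$ for all $a$. The span of the $a_{(n)}b$ is a submodule [8, Proposition 4.5.6]. It is an ideal because $\partial=\omega_{(0)}$, and it lies in $\mathfrak m$. So $b=0$. The other side follows from skew-adjointness of $\partial$ and $\epsilon(Y(a,z)b)=\epsilon(Y(b,-z)a)$.

*Jordan decomposition.* For $h\in V_1$, write $h_{(0)}=s+\nu$, with $s$ semisimple and $\nu$ nilpotent on each weight space. Both are derivations, and $\epsilon s=\epsilon\nu=0$ by (4). Let $v^0$ be the component of a vector $v$ in $\ker s$. Then $v^0_{(k)}$ is the component of $v_{(k)}$ that preserves the $s$-eigenspaces. Consequently:

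- if $v_{(k)}$ commutes with $s$, then $v^0_{(k)}=v_{(k)}$;
- if $\epsilon\circ v_{(k)}=0$, then $\epsilon\circ v^0_{(k)}=0$.

On $V_1$ define
$$\kappa(a,b)=\epsilon(a_{(1)}b),\qquad\phi(a)=\epsilon(L_1a).$$
The form $\kappa$ is symmetric by skew-symmetry. For self-dual ℕ-graded $V$ it was introduced in [10].

**Lemma 5.1.** *If $c\in\operatorname{rad}\kappa$, then $c_{(0)}$ is nilpotent on each weight space.*

*Proof.* Decompose $c_{(0)}=s+\nu$. We have $\epsilon\circ c_{(1)}=0$. So $\epsilon\circ c^0_{(1)}=0$ and $c^0_{(0)}=c_{(0)}$. By (9),
$$\langle c_{(0)}a,b\rangle=-\langle c^0_{(1)}a,b\rangle-\langle a,c^0_{(1)}b\rangle .$$
Let $W$ be an $s$-eigenspace with nonzero eigenvalue. Then $c_{(0)}$ is invertible on each $W\cap V_\lambda$, while $c^0_{(1)}$ preserves $W$ and lowers weights by 1. Induction on $\operatorname{Re}(\Delta_a+\Delta_b)$ gives $\langle W,V\rangle=0$. So $W=0$. ∎

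**Proposition 5.2.** *If $\phi$ vanishes on $\operatorname{rad}\kappa$, then the conclusion of Theorem B holds. If $\phi=0$, one may take $\omega^\circ=\omega$.*

*Proof.* Choose $g\in V_1$ with $\phi=2\kappa(g,\cdot)$, taking $g=0$ if $\phi=0$. Write $g_{(0)}=s+\nu$. The modes of $\omega+\partial g$ are $L_n-(n+1)g_{(n)}$. Put $\omega^\circ=(\omega+\partial g)^0$ and $H=L_0-s$. The remarks above give
$$L^\circ_{-1}=\partial,\qquad L_0^\circ=H-\nu,\qquad\epsilon L^\circ_0=\epsilon L_1^\circ=0 .$$
The eigenspaces $V^{(d)}$ of $H$ form a second grading of the vertex algebra, compatible with the first, and $\omega^\circ\in V^{(2)}\cap V_2$. We keep the notation $\Delta_a$ for the original weights.

*Step 1: the new weights lie in $\frac12\mathbb Z$.* Subtract the cases $k=1$ and $k=2$ of (9) for $v=\omega^\circ$:
$$\langle(L_0^\circ+L_1^\circ)a,b\rangle=\langle a,(L_0^\circ-L_1^\circ)b\rangle.\tag{10}$$
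Since $\nu$ is skew-adjoint, for $a\in V^{(d)}$ and $b\in V^{(e)}$ this reads
$$\langle(d-e-2\nu)a,b\rangle=-\langle L_1^\circ a,b\rangle-\langle a,L_1^\circ b\rangle.\tag{11}$$
If $d\ne e$, then $d-e-2\nu$ is invertible on each bigraded piece. Induction on $\operatorname{Re}(\Delta_a+\Delta_b)$ shows that $\langle V^{(d)},V^{(e)}\rangle=0$ unless $d-e\in\mathbb Z$. As $\epsilon H=0$, the pairing also vanishes unless $d+e\in\mathbb Z$. Nondegeneracy gives the claim.

*Step 2: positivity.* Suppose $0\ne b\in\mathfrak m\cap V^{(e)}$ with $e\le0$. The operator $L_1^\circ$ is locally nilpotent with image in $\mathfrak m$, so we may assume $L_1^\circ b=0$. Choose a piece $V^{(d)}\cap V_\lambda$ that pairs nontrivially with $b$, with $\operatorname{Re}\lambda$ minimal. For $a$ in this piece the right side of (11) vanishes, so $d=e$. But then $\langle a,b\rangle=\epsilon(a_{(2e-1)}b)=0$ by (3), a contradiction.

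So the new weights lie in $\frac12\mathbb N$, and $V^{(0)}=\mathbb C\mathbf 1$. Also $L_1^\circ V^{(1)}\subset\mathbb C\mathbf 1\cap\mathfrak m=0$.

*Step 3: the Virasoro relations.* By Step 2, $\omega^\circ_{(3)}\omega^\circ\in\mathbb C\mathbf 1$ and the higher products vanish. Skew-symmetry then gives $\omega^\circ_{(2)}\omega^\circ=0$ and $\partial(L_0^\circ\omega^\circ-2\omega^\circ)=0$. A vector killed by $\partial$ is central, hence is killed by $L_0$. So $\partial$ is injective on $V_2$, and $L_0^\circ\omega^\circ=2\omega^\circ$. These are the Virasoro relations. It also follows that $\nu\omega^\circ=0$.

*Step 4: $(V,\omega^\circ)$ is a VOA.* The form $(a,b)=\langle e^{L_1^\circ}a,e^{-L_1^\circ}b\rangle$ is nondegenerate. Since $(L_0^\circ\pm L_1^\circ)e^{\pm L_1^\circ}=e^{\pm L_1^\circ}L_0^\circ$, identity (10) says that $L_0^\circ$ is self-adjoint for it. So distinct $V^{(d)}$ are orthogonal, and $\nu$ is self-adjoint. On the other hand, $s$ and $\nu$ commute with $L_1^\circ$, so both are skew-adjoint. Hence $\nu=0$.

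If $\alpha$ is an eigenvalue of $s$ on $V^{(d)}$, then so is $-\alpha$. Both $d+\alpha$ and $d-\alpha$ are therefore original weights. So $V^{(d)}\subset V_{\le2d+B}$, which is finite-dimensional.

*Step 5: the form of $\omega$.* Skew-symmetry gives $g_{(0)}\omega\in\partial V_1$, and $\partial V_1$ is stable under $g_{(0)}$. So $\omega-\omega^0\in\partial V_1$. Hence $\omega=\omega^\circ+\partial k$ with $k\in V_1$ and $k_{(0)}=L_0^\circ-L_0=-s$.

Write $k=\sum k^\alpha$ as a sum of $s$-eigenvectors. For $\alpha\ne0$ we have $k^\alpha_{(0)}=0$ and $k^\alpha\in V^{(1-\alpha)}$. Skew-symmetry gives
$$0=k^\alpha_{(0)}\omega^\circ\equiv-\alpha\,\partial k^\alpha\pmod{\partial^2V_0}.$$
So $\omega\in\omega^\circ+\partial k^0+\partial^2V_0$. Take $h=k^0$. ∎

### Proof of Theorem C(iii)

The algebra $U$ is simple, and $\phi=0$ on $U_1$ by Lemma 4.1. By Proposition 5.2, $(U,\omega_U)$ is a VOA of strong CFT type. So no weight of $V$ has negative real part. As in the proof of Theorem A, $\omega-\sum\omega_{\mu_i}$ then lies in $U$. It therefore equals $\omega_U$. ∎

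## 6. Traces, and the proof of Theorem B

It remains to show that $\phi$ vanishes on $\operatorname{rad}\kappa$ when $\dim V/C(V)<\infty$. We adapt Zhu's trace recursion [15]. The idea of controlling $V_1$ by traces goes back to Dong and Mason [4]. Our traces are formal series, and we need neither their convergence nor their modular invariance.

### Modes on the cylinder

We recall Zhu's change of variable, with a proof valid for complex weights. Put $f(y)=(1+y)\log(1+y)$ and
$$L[0]=\operatorname{Res}_yf(y)Y(\omega,y)=L_0+\tfrac12L_1+\cdots,$$
$$Y[a,z]=Y(e^{zL_0}a,e^z-1)=\sum a_{[n]}z^{-n-1}.$$
The commutator formula and the identity $f(y+x)=(1+y+x)\log(1+y)+(1+y)f\big(\tfrac{x}{1+y}\big)$ give
$$\big[L[0],Y[a,z]\big]=z\partial_zY[a,z]+Y[L[0]a,z].$$

For $a\in V_\Delta$, let $\rho a$ be the unique vector in $a+\sum_{k\ge1}V_{\Delta-k}$ killed by $L[0]-\Delta$. The vector $(\rho a)_{[n]}\rho b$ has $L[0]$-weight $\Delta_a+\Delta_b-n-1$ and equals $a_{(n)}b$ plus terms of lower weight. So $(\rho a)_{[n]}\rho b=\rho(a_{(n)}b)$.

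For $n\in-\Delta_v+\mathbb Z$ put $J_n(v)=v_{(n+\Delta_v-1)}$, and extend linearly. Define $a\{n\}=J_n(\rho a)$. This operator lowers weights by $n$. Substituting $y=e^z-1$ in Borcherds' identity gives
$$[a\{m\},b\{n\}]=\big(\operatorname{Res}_ze^{mz}Y(a,z)b\big)\{m+n\}.\tag{12}$$
For $\Delta_a+\Delta_b\in\mathbb Z$ and $m\in-\Delta_a+\mathbb Z$ it also gives
$$\Big(\operatorname{Res}_z\frac{e^{mz}}{e^z-1}Y(a,z)b\Big)\{0\}=\sum_{n<m}a\{n\}b\{-n\}+\sum_{n\ge m}b\{-n\}a\{n\}.\tag{13}$$
Here and below $n$ runs over $m+\mathbb Z$, ordered by $n-m$. Finally, for $a$ of integer weight, $(\partial a)\{0\}=J_0((L_{-1}+L_0)\rho a)=0$.

### A valuation

Let Λ be the ring of formal series $\sum_{\lambda\in\mathbb C} a_\lambda q^\lambda$ with finitely many terms in each half-plane $\operatorname{Re}\lambda\le N$. It is a domain. Let $\mathbb K$ be its field of fractions.

For $0\le\operatorname{Re}m<1$, define $g^m_{jk}\in\mathbb K$ by
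$$\begin{aligned}K_m(z,x)&=\frac{e^{mz}}{e^z-1}-\sum_{n\ge m}\frac{e^{nz}q^ne^x}{1-q^ne^x}-\sum_{n<m}\frac{e^{nz}}{1-q^ne^x}\\&=\frac1z+\frac{\delta_{m,0}}x+\sum_{j,k\ge0}g^m_{jk}z^jx^k .\end{aligned}$$
Terms with $n>m$ are expanded in powers of $q^n$, and terms with $n<m$ in powers of $q^{-n}$.

Give $g^m_{jk}$ degree $j+k+1$. Let $\mathcal M_d$ be the span of all products of these elements of total degree $d$. Thus $\mathcal M_0=\mathbb C$, and $\mathcal M_d=0$ for $d<0$. Let $\mathbb L\subset\mathbb K$ be the field they generate.

**Lemma 6.1.** *There is a valuation on $\mathbb L$, trivial on ℂ, that is at least $d/2$ on $\mathcal M_d$.*

*Proof.* Put $q^\lambda=e^{2\pi i\lambda\tau}$. Each $g^m_{jk}$ is a rational function of $q^m$ plus a series in Λ that converges absolutely for $\tau\in i\mathbb R_{>0}$. A nonzero series of this kind is a nonzero function. Indeed, after division by its least real power of $q$, it is a nonzero trigonometric polynomial in $\log q$ plus $o(1)$ as $q\to0$. So the $g^m_{jk}$ satisfy the same polynomial relations in $\mathbb K$ as they do as functions.

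The function $K_0$ is the Kronecker function $F_\tau(z,x)=\theta'(0)\theta(z+x)/\big(\theta(z)\theta(x)\big)$. It is meromorphic, and with $w=1/\tau$ it satisfies [14, §3]
$$F_\tau(z,x)=w\,e^{-wzx/2\pi i}F_{-w}(wz,wx).$$
Since $K_m(z,x)=e^{mz}F_\tau(z,x+2\pi im\tau)$, we get
$$\begin{aligned}K_m&=w\,e^{-wzx/2\pi i}F_{-w}(wz,wx+2\pi im)\\&=e^{-wzx/2\pi i}\Big(\frac1z+\frac{\delta_{m,0}}x+\sum_{j,k\ge0}w^{j+k+1}h^m_{jk}\,z^jx^k\Big).\end{aligned}$$
Here the $h^m_{jk}$ lie in the ring $\mathbb C\{\tilde q\}$ of convergent power series in $\tilde q=e^{-2\pi iw}$. Every monomial $w^lz^jx^k$ on the right has $2l\ge j+k+1$.

By periodicity, $w$ is transcendental over $\mathbb C\{\tilde q\}$. So the ring generated by the $g^m_{jk}$ embeds in the polynomial ring $\mathbb C\{\tilde q\}[w]$. Take the $w$-adic valuation. ∎

### The recursion

**Proposition 6.2.** *Let $V$ be a VOA with $\dim V/C(V)<\infty$, and let $c\in V_1$. If $c\{0\}$ has a single eigenvalue $\alpha$ on $V$, then $\alpha=0$.*

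*Proof.* Let $\Theta=e^{-tc\{0\}}q^{L_0}$. For $v$ of integer weight put
$$Z(v)=\operatorname{tr}_Vv\{0\}\Theta=\sum_{r\ge0}Z_r(v)t^r\in\Lambda[[t]].$$

Fix homogeneous $a,b$ with $\Delta_a+\Delta_b\in\mathbb Z$. Take $m\in-\Delta_a+\mathbb Z$ with $0\le\operatorname{Re}m<1$. Let the variable $x$ act on $a$ as $t\,c_{(0)}$. For $\psi\in\mathbb K((z))[[x]]$ and $p\in\mathbb K[[x]]$, write
$$Z[\psi]=Z\big(\operatorname{Res}_zY(\psi a,z)b\big),\qquad T_n(p)=\operatorname{tr}\,(pa)\{n\}\,b\{-n\}\,\Theta .$$

By (12), $a\{n\}\Theta=\Theta\,(q^ne^xa)\{n\}$. Cyclicity of the trace gives $\operatorname{tr}b\{-n\}(pa)\{n\}\Theta=T_n(q^ne^xp)$. Taking traces in (12) and (13), we obtain
$$T_n\big((1-q^ne^x)p\big)=Z[e^{nz}p],\tag{14}$$
$$Z\Big[\frac{e^{mz}}{e^z-1}\Big]=\sum_{n<m}T_n(1)+\sum_{n\ge m}T_n(q^ne^x).\tag{15}$$
For $n\ne0$ the series $1-q^ne^x$ is invertible, so (14) evaluates the corresponding term of (15). If $m\ne0$, the result is $Z[K_m]=0$.

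If $m=0$, the result is $Z[K_0-\frac{e^x}{e^x-1}]=T_0(e^x)$. Add (14) with $n=0$ and $p=\frac{e^x}{e^x-1}-\frac1x$. This gives
$$Z\Big[K_0-\frac1x\Big]=T_0\Big(\frac{e^x-1}x\Big).$$
The right side vanishes if $a\in\partial V$. If $a=c$, it equals $T_0(1)=-\partial_tZ(b)$, because $(c_{(0)}^kc)\{0\}=(\operatorname{ad}c\{0\})^kc\{0\}=0$ for $k\ge1$. In summary,
$$Z(a_{(-1)}b)+\sum_{j,k\ge0}g^m_{jk}t^k\,Z\big((c_{(0)}^ka)_{(j)}b\big)=\begin{cases}0&\text{if }\Delta_a\notin\mathbb Z\text{ or }a\in\partial V,\\-\partial_tZ(b)&\text{if }a=c.\end{cases}\tag{16}$$

Choose finitely many homogeneous vectors $v_i$, of integer weights $d_i$, that span $V$ modulo $C(V)$. Put $\mathcal Z_d=\sum_i\mathcal M_{d-d_i}Z_0(v_i)$. We claim that
$$Z_r(V_d)\subset\mathcal Z_{d+r}\qquad(d\in\mathbb Z,\ r\ge0).\tag{17}$$

For $r=0$, induct on $d$, which is bounded below. The space $C(V)\cap V_d$ is spanned by vectors $a_{(-1)}b$ as in the first case of (16). At $t=0$ that case gives $Z_0(a_{(-1)}b)\in\sum_j\mathcal M_{j+1}Z_0(V_{d-j-1})\subset\mathcal Z_d$.

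For the step from $r$ to $r+1$, take the coefficient of $t^r$ in the second case. For $b\in V_d$ it gives
$$Z_{r+1}(b)\in Z_r(V_{d+1})+\sum_{j\ge0,\ 0\le k\le r}\mathcal M_{j+k+1}Z_{r-k}(V_{d-j})\subset\mathcal Z_{d+r+1}.$$
This proves (17).

By hypothesis, $Z(\mathbf 1)=e^{-\alpha t}\chi$, where $\chi=\operatorname{tr}q^{L_0}\ne0$. So $\alpha^r\chi\in\mathcal Z_r$ for all $r$. Choose an $\mathbb L$-linear map $\ell:\mathbb K\to\mathbb L$ with $\ell(\chi)=1$. Then
$$\alpha^r\in\sum_i\mathcal M_{r-d_i}\,\ell(Z_0(v_i)).$$
By Lemma 6.1, the valuation of $\alpha^r$ is at least $r/2$ minus a constant independent of $r$. Nonzero complex numbers have valuation zero, so $\alpha=0$. ∎

### Proof of Theorem B

Let $c\in\operatorname{rad}\kappa$. The vector $\rho c$ equals $c+\frac12L_1c$ plus terms of negative weight. Therefore
$$c\{0\}=c_{(0)}+\tfrac12\phi(c)+\sum_{k\ge0}(u_k)_{(-1-k)}\qquad\text{with }u_k\in\mathfrak m\cap V_{-k}.$$

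The last sum maps $G^p$ into $G^{p+1/2}$. The derivation $c_{(0)}$ preserves $\mathfrak m$ by (4), so it preserves every $G^p$. It is nilpotent on each weight space by Lemma 5.1. The filtration $G$ is finite on each weight space by Lemma 2.2(b).

So $\frac12\phi(c)$ is the only eigenvalue of $c\{0\}$. Proposition 6.2 gives $\phi(c)=0$, and Proposition 5.2 completes the proof. ∎
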